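\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\db}{\bar\partial}
\newcommand{\iL}{\sqrt{-1}\Lambda_\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[Limits of the Hermitian-Yang-Mills flow]{Short proofs of two limit theorems for the Hermitian-Yang-Mills flow on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li, Zhang and Zhang proved that, along the Hermitian-Yang-Mills flow over a compact Gauduchon manifold, the eigenvalues of the mean curvature tend to the Harder-Narasimhan type. In the astheno-K\"ahler case they also identified the Uhlenbeck limits. We give short proofs of both theorems. For the first, we compare the flow with its own time translates, and need no approximate critical metrics. For the second, we embed the stable factors in exterior powers of the bundle, and need neither resolution of singularities nor a heat flow on sheaves.
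\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ over a compact connected Hermitian manifold $(M,\omega)$ of dimension $n$. We assume that $\omega$ is Gauduchon, that is, $\partial\db\omega^{n-1}=0$. A Hermitian metric $H$ on $E$ has a Chern connection $D_H=\partial_H+\db$, with curvature $F_H$ and mean curvature $\theta_H=\iL F_H$. For a real constant $\lambda$, Donaldson's Hermitian-Yang-Mills flow is
\begin{equation}\label{flow}
H^{-1}\frac{\partial H}{\partial t}=-2(\theta_H-\lambda\Id_E).
\end{equation}
Every initial metric gives a unique solution on $[0,\infty)$ (\cite{Don,Z}). We write $\lambda_1(t)\ge\dots\ge\lambda_r(t)$ for the eigenvalues of $\theta_{H(t)}$, which are continuous functions on $M$. The Harder-Narasimhan type $\mu_{1,\omega}\ge\dots\ge\mu_{r,\omega}$ of $E$ lists the slopes of its Harder-Narasimhan quotients, each repeated according to its rank.

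Our purpose is to simplify the proofs of the two main results of Chen, Li, Zhang and Zhang (\cite{CLZZ}). The first one is the following.

\begin{thm}[{\cite[Theorem 1.4]{CLZZ}}]\label{A}
Let $H(t)$ be a solution of \eqref{flow} over a compact Gauduchon manifold, and set $\mu_k=\frac{2\pi}{\Vol(M,\omega)}\mu_{k,\omega}$. Then
\begin{equation}
\lim_{t\to\infty}\|\lambda_k(t)-\mu_k\|_{L^q}=0\qquad(1\le k\le r,\quad 1\le q<\infty).
\end{equation}
Moreover, the supremum and the mean value of $\lambda_1(t)$ decrease to $\mu_1$, and the infimum and the mean value of $\lambda_r(t)$ increase to $\mu_r$.
\end{thm}

The second result concerns the connections. Transporting $D_{H(t)}$ to $(E,H(0))$ by suitable isometries gives the modified Yang-Mills flow $A(t)$ of \cite{NZ,CLZZ}. An \emph{Uhlenbeck limit} of $A(t)$ therefore consists of times $t_j\to\infty$, a closed set $\Sigma$ of Hausdorff codimension at least $4$, a Hermitian holomorphic bundle $(E_\infty,H_\infty)$ over $M\setminus\Sigma$, and isometries $u_j:(E,H(t_j))\to(E_\infty,H_\infty)$ over $M\setminus\Sigma$, such that
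\begin{equation}\label{uhl}
D_j:=u_j\circ D_{H(t_j)}\circ u_j^{-1}\longrightarrow D_{H_\infty}\quad\text{in }C^\infty_{loc}(M\setminus\Sigma).
\end{equation}
Suppose that $\omega$ is also astheno-K\"ahler, that is, $\partial\db\omega^{n-2}=0$. Nie and Zhang (\cite[Theorem 1.1]{NZ}) showed that every sequence of times tending to infinity then has a subsequence with such a limit, and that $E_\infty$ extends to a reflexive sheaf on $M$. Let $Gr^{HNS}_\omega(E)$ be the graded sheaf of a Harder-Narasimhan-Seshadri filtration of $E$.

\begin{thm}[{\cite[Theorem 1.9]{CLZZ}}]\label{B}
Let $(M,\omega)$ be compact, Gauduchon and astheno-K\"ahler. Then the reflexive extension $\mathcal E_\infty$ of any Uhlenbeck limit satisfies
\begin{equation}
\mathcal E_\infty\cong Gr^{HNS}_\omega(E)^{**}.
\end{equation}
\end{thm}

The astheno-K\"ahler condition serves only to provide the limit and its extension, and will not appear again. On K\"ahler manifolds, Theorem \ref{B} answers a question of Atiyah-Bott (\cite{AB}) and Bando-Siu (\cite{BS}). There it is due to Daskalopoulos (\cite{Das}) for curves, to Daskalopoulos and Wentworth (\cite{DW}) for surfaces, and to Jacob (\cite{Jac}) and Sibley (\cite{Sib}) in general. For reflexive sheaves and Higgs sheaves see \cite{LZZ,JZ}.

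In \cite{CLZZ}, the eigenvalues are first shown to converge, and a uniqueness theorem then shows that their limits do not depend on $H(0)$. The limits are evaluated by starting the flow at approximate critical metrics. These come from a separate theorem of Li, Zhang and Zhang (\cite{LiZZ}), which is proved by solving a perturbed Hermitian-Einstein equation and analyzing its degeneration. The proof of Theorem \ref{B} in \cite{CLZZ} resolves the singularities of the filtration, as do \cite{Jac,Sib,LZZ,JZ}, and constructs heat flows on sheaves through uniform estimates on a tower of blow-ups.

We work with the given solution on the given manifold. There are two main points.
\begin{enumerate}
\item The integral of $\log\tr(H(t+s)^{-1}H(t))$ is nonincreasing in $t$. Comparing $t=0$ with $t=\infty$ shows that the limiting eigenvalues of the mean curvature are the exponential growth rates of $H(s)^{-1}H(0)$. Each gap between these rates produces a subsheaf of exactly the required degree.
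\item Each stable factor of $E$, twisted by a line bundle, is a subsheaf of an exterior power of $E$. Normalizing finitely many local generators of this subsheaf gives a non-zero map to the limit.
\end{enumerate}

Besides linear elliptic and parabolic theory and basic sheaf theory, we quote only the general facts listed in Section \ref{sheaves}. The deepest is the Uhlenbeck-Yau regularity theorem for weakly holomorphic subbundles, on which the earlier proof also depends. No result of \cite{CLZZ} or \cite{LiZZ} is assumed, nor is the Donaldson-Uhlenbeck-Yau theorem.

Several ideas are borrowed. Comparing two solutions through a trace, and taking limits of rescaled holomorphic maps, go back to Donaldson (\cite{Don}; see also \cite{Sim}). Extracting a projection from degenerating metrics is the method of Uhlenbeck and Yau (\cite{UY}). Point (1) is analogous to the equality of escape rate and asymptotic step size for certain non-expansive maps (\cite{GW}), and on Riemann surfaces finer asymptotics of the metric are studied in \cite{HKKP}. In point (2), the local generators replace the global sections of a twist of $E$ used on projective manifolds (\cite{GSTW}), and they are controlled by nested coverings as in the Cartan-Serre finiteness theorem. Other sources are indicated where they are used.

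Section 2 contains the preliminaries and the basic estimates along the flow. We prove Theorem \ref{A} in Section 3 and Theorem \ref{B} in Section 4.

\section{Preliminary results}

Integrals and $L^q$-norms on $M$ refer to the probability measure proportional to $\omega^n$. We put $\Delta=\iL\partial\db$, so that the Gauduchon condition reads $\int_M\Delta f=0$ for all smooth $f$. Norms of forms are fixed by $|\alpha|^2=|\bar\alpha|^2=\iL(\alpha\wedge\bar\alpha)$ for $\alpha$ of type $(1,0)$.

\subsection{Degrees and filtrations}\label{sheaves}
For a torsion-free coherent sheaf $\cF$, let $\deg\cF$ be the integral of the mean curvature of any smooth metric on $\det\cF$. This is $2\pi/\Vol(M,\omega)$ times the usual degree, and slopes are normalized accordingly. Since $\Delta$ maps onto the smooth functions of integral zero, $\det\cF$ has a metric with constant mean curvature $\deg\cF$.

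If $\cS$ is a saturated subsheaf of a Hermitian holomorphic bundle $(W,K)$, then $\cS$ is a subbundle outside an analytic set of codimension at least $2$. The orthogonal projection $\pi$ onto it satisfies the Chern-Weil formula (\cite{Bru})
\begin{equation}\label{CW}
\deg\cS=\int_M\big(\tr(\pi\theta_K)-|\db\pi|_K^2\big).
\end{equation}
Note that $\tr(\pi\theta_K)$ is at most the sum of the $\rank\cS$ largest eigenvalues of $\theta_K$.

By \cite{Bru,Kob}, $E$ has a Harder-Narasimhan-Seshadri filtration
\begin{equation}\label{HNS}
0=\cS_0\subset\cS_1\subset\dots\subset\cS_m=E.
\end{equation}
Its quotients $\cQ_i=\cS_i/\cS_{i-1}$ are torsion-free and stable, and $Gr^{HNS}_\omega(E)=\bigoplus_i\cQ_i$. If $r_i=\rank\cS_i$, then $\mu_k$ is the slope of $\cQ_i$ for $r_{i-1}<k\le r_i$. Intersecting a subsheaf $\cS\subset E$ of rank $k$ with \eqref{HNS} and using stability, we get
\begin{equation}\label{polygon}
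\deg\cS\le\mu_1+\dots+\mu_k,\quad\text{with equality for }\cS=\cS_i.
\end{equation}

The next two results are local and do not involve the metric on $M$.

\begin{thm}[\cite{UY}; see also \cite{Pop}]\label{UY}
Let $(W,K)$ be a Hermitian holomorphic bundle. Suppose that $\pi\in L^2_1(\End W)$ satisfies $\pi=\pi^*=\pi^2$ and $(\Id-\pi)\db\pi=0$ almost everywhere. Then $\pi$ is almost everywhere the orthogonal projection onto a saturated coherent subsheaf of $W$.
\end{thm}

\begin{lem}[{\cite[Lemma 3]{Shi}}]\label{hartogs}
Holomorphic functions on an $n$-dimensional complex manifold extend uniquely across closed sets of $(2n-2)$-dimensional Hausdorff measure zero.
\end{lem}

A reflexive sheaf is locally the kernel of a map of free sheaves, so its sections also extend uniquely across such sets. The same holds for homomorphisms from a coherent sheaf to a reflexive sheaf, since these are the sections of a reflexive sheaf.

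\subsection{The Hermitian-Yang-Mills flow}
The following identity will give both the monotonicity along the flow and the degrees of the subsheaves that we construct.

\begin{lem}\label{identity}
Let $K,H$ be Hermitian metrics on a holomorphic bundle. Set $G=H^{-1}K$, so that $\langle v,w\rangle_K=\langle Gv,w\rangle_H$, and $p=G/\tr G$. Then
\begin{equation}\label{key}
\Delta\log\tr G=\tr\big(p(\theta_H-\theta_K)\big)+|p^{-1/2}\db p|_K^2.
\end{equation}
\end{lem}

\begin{proof}
The endomorphism $p$ is positive and self-adjoint for both metrics. The metric $H'=(\tr G)H$ satisfies $K^{-1}H'=p^{-1}$, whence
\[
F_{H'}-F_K=-\db(\partial_Kp\cdot p^{-1})=-\big(\db\partial_Kp+\partial_Kp\wedge p^{-1}\db p\big)p^{-1}.
\]
Multiply by $p$, take the trace and apply $\iL$. Since $\tr p=1$, we obtain $\tr(p(\theta_{H'}-\theta_K))=-|p^{-1/2}\db p|^2_K$. Finally, $\theta_{H'}=\theta_H-(\Delta\log\tr G)\Id$.
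\end{proof}

Let $P_s=e^{s\Delta}$ be the scalar heat semigroup. It preserves order, constants and integrals. The kernel of $P_1$ is continuous and positive, hence bounded below by some $\delta>0$. Thus $P_1$ multiplies the oscillation of a function by at most $1-\delta$, and $P_sf\to\int_Mf$ uniformly as $s\to\infty$.

We call a continuous function $f$ on $M\times[0,\infty)$ a \emph{subsolution} if $f(t+s)\le P_sf(t)$ for all $s,t\ge0$. Smooth functions with $(\partial_t-\Delta)f\le0$ are subsolutions by the maximum principle, and locally uniform limits of subsolutions are subsolutions. For a subsolution, $\sup_Mf(t)$ and $\int_Mf(t)$ are nonincreasing. They have the same limit, because $\lim_{s\to\infty}\sup_Mf(t+s)\le\int_Mf(t)$. We also record that, for any family of continuous functions $f(t)$ and any $a\in\mathbb R$,
\begin{equation}\label{L1}
\limsup_{t\to\infty}\,\sup_Mf(t)\le a\le\liminf_{t\to\infty}\int_Mf(t)
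\quad\Longrightarrow\quad f(t)\to a\text{ in }L^1,
\end{equation}
since $|f-a|=2(f-a)_+-(f-a)$.

From now on we replace $H(t)$ by $e^{-\lambda t}H(t/2)$. This only reparametrizes the Chern connections, and it turns \eqref{flow} into
\begin{equation}\label{flow2}
H^{-1}\partial_tH=-\theta,\qquad\theta(t)=\theta_{H(t)}.
\end{equation}
A solution of \eqref{flow2} induces solutions on the dual bundle and on all symmetric and exterior powers. So consider a solution $H(t)$ on an arbitrary holomorphic bundle $W$. Let $\ell(t)$ be the largest eigenvalue of $\theta(t)$, and set $G_{t,s}=H(t+s)^{-1}H(t)$. Then
\begin{equation}\label{dG}
\partial_sG_{t,s}=\theta(t+s)G_{t,s},\qquad
\partial_tG_{t,s}=\theta(t+s)G_{t,s}-G_{t,s}\theta(t).
\end{equation}
The second formula and Lemma \ref{identity} give, for fixed $s$,
\begin{equation}\label{sub}
(\partial_t-\Delta)\log\tr G_{t,s}\le0.
\end{equation}
This already contains the monotonicity found in \cite[Theorem 1.1]{CLZZ}.

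\begin{lem}\label{top}
The norm $|\theta(t)|_{H(t)}$ is bounded on $M\times[0,\infty)$. Both $\sup_M\ell(t)$ and $\int_M\ell(t)$ decrease to the same real number $a(W)$, and $\ell(t)\to a(W)$ in $L^1$.
\end{lem}

\begin{proof}
By \eqref{sub} for the symmetric power $S^NW$, the function $\frac1{Ns}\log\tr S^NG_{t,s}$ is a subsolution. The rank of $S^NW$ is polynomial in $N$. Hence, as $N\to\infty$, this function tends uniformly to $s^{-1}$ times the logarithm of the largest eigenvalue of $G_{t,s}$. As $s\to0$ the latter tends locally uniformly to $\ell(t)$, because $G_{t,s}=\Id+s\theta(t)+O(s^2)$. So $\ell$ is a subsolution, and in particular it is bounded above. The same statement for $W^*$ bounds $\theta$ from below. The rest follows from the properties of subsolutions and \eqref{L1}.
\end{proof}

The computation below is the usual one for the decay of $\|D_H\theta\|_{L^2}$ (\cite{NZ}, \cite[Lemma 2.6]{CLZZ}). What we need from it is the negative term. Norms are taken with respect to $H(t)$, and $\dot\theta=\partial_t\theta$.

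\begin{lem}\label{slow}
We have $\int_0^\infty\|\dot\theta(t)\|_{L^2}^2\,dt<\infty$.
\end{lem}

\begin{proof}
Differentiating the curvature and using $[\iL F_H,\theta]=0$ gives
\[
\dot\theta=-\iL\db\partial_H\theta=\iL\partial_H\db\theta.
\]
Hence $(\partial_t-\Delta)\tr\theta^2=-2|\db\theta|^2$, so $J(t)=\|\db\theta\|_{L^2}^2$ is integrable on $[0,\infty)$. On $(0,1)$-forms, $\db^*$ differs from $-\iL\partial_H$ by an operator of order zero that depends only on $\omega$. Since $\theta$ is bounded, the variation of the metric contributes at most $CJ$ to $J'$. Therefore
\begin{align*}
J'&\le CJ+2\operatorname{Re}\int_M\langle\dot\theta,\db^*\db\theta\rangle\\
&\le CJ-2\|\dot\theta\|_{L^2}^2+C\|\dot\theta\|_{L^2}J^{1/2}
\le C'J-\|\dot\theta\|_{L^2}^2.
\end{align*}
Now integrate in $t$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We first show that $a(W)$ is the exponential growth rate of $H(s)^{-1}H(0)$.

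\begin{prop}\label{growth}
Let $\phi(s)=\log\tr G_{0,s}$. Then $\int_M\phi(s)\ge a(W)s$ for every $s>0$, and $\phi(s)/s\to a(W)$ in $L^1$ as $s\to\infty$.
\end{prop}

\begin{proof}
Fix $s$. As $\theta$ is bounded, the metrics $H(\tau)$ with $t\le\tau\le t+s$ are equivalent, with constants independent of $t$. At a point of $M$, choose $v\ne0$ with $\theta(t)v=\ell(t)v$. For $\tau$ in this interval,
\[
-\partial_\tau\log|v|^2_{H(\tau)}
=\ell(t)+\frac{\langle(\theta(\tau)-\theta(t))v,v\rangle_{H(\tau)}}{|v|^2_{H(\tau)}}
\ge\ell(t)-C_s\int_t^{t+s}|\dot\theta(\tau')|\,d\tau'.
\]
Integrate in $\tau$, use $\tr G_{t,s}\ge|v|^2_{H(t)}/|v|^2_{H(t+s)}$, and then integrate over $M$. Together with \eqref{sub}, this yields
\[
\int_M\phi(s)\ge\int_M\log\tr G_{t,s}
\ge s\int_M\ell(t)-sC_s\int_t^{t+s}\|\dot\theta(\tau)\|_{L^2}\,d\tau.
\]
By Lemmas \ref{top} and \ref{slow}, the right side tends to $a(W)s$ as $t\to\infty$. This is the first assertion.

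Next, put $p(s)=G_{0,s}/\tr G_{0,s}$. By \eqref{dG},
\begin{equation}\label{dphi}
\partial_s\phi=\tr\big(p(s)\theta(s)\big)\le\sup_M\ell(s).
\end{equation}
So $\sup_M\phi(s)\le a(W)s+o(s)$, and \eqref{L1} gives the second assertion.
\end{proof}

We return to $E$ and take $W=\wedge^kE$, for which $\ell=\lambda_1+\dots+\lambda_k$. Set $a_0=0$, $a_k=a(\wedge^kE)$ and $b_k=a_k-a_{k-1}$. Let $g_1(t)\ge\dots\ge g_r(t)$ be the eigenvalues of $H(t)^{-1}H(0)$ on $E$. The trace of the induced map on $\wedge^kE$ lies between $g_1\cdots g_k$ and $\binom rk g_1\cdots g_k$. Lemma \ref{top} and Proposition \ref{growth} therefore give
\begin{equation}\label{rates}
\lambda_k(t)\to b_k\quad\text{and}\quad\frac1t\log g_k(t)\to b_k\qquad\text{in }L^1.
\end{equation}
In particular $b_1\ge\dots\ge b_r$.

\begin{prop}\label{gap}
If $1\le k<r$ and $b_k>b_{k+1}$, then $E$ has a coherent subsheaf of rank $k$ and degree at least $a_k$.
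\end{prop}

\begin{proof}
Let $K$ be the initial metric on $W=\wedge^kE$, and let $\phi$ and $p$ be as above. Integrating \eqref{key} and using \eqref{dphi}, we find
\begin{equation}\label{approxCW}
\int_M\big(\tr(p\theta_K)-|p^{-1/2}\db p|_K^2\big)=\frac d{dt}\int_M\phi(t).
\end{equation}
Since $\int_M\phi(t)\ge a_kt$, there are times $t_j\to\infty$ at which the right side is at least $a_k-1/j$. Write $p_j=p(t_j)$. Then $p_j^{-1/2}\db p_j$ is bounded in $L^2$. As $p_j$ is self-adjoint and $0<p_j\le\Id$, we have
\begin{equation}\label{grad}
|\partial_Kp_j|_K=|\db p_j|_K\le|p_j^{-1/2}\db p_j|_K.
\end{equation}
After passing to a subsequence, $p_j$ converges to some $\pi$ weakly in $L^2_1$ and almost everywhere. By \eqref{rates}, we may also assume that $g_{k+1}(t_j)/g_k(t_j)\to0$ almost everywhere.

This quotient is the ratio of the second eigenvalue of $p_j$ to the first. Moreover, $p_j$ has trace one and an orthonormal eigenbasis of decomposable $k$-vectors. Decomposable vectors form a closed set, so $\pi$ is almost everywhere the orthogonal projection onto a line spanned by a decomposable vector. In the product
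\[
(\Id-\pi)\db p_j=\big[(\Id-\pi)p_j^{1/2}\big]\big[p_j^{-1/2}\db p_j\big],
\]
the first factor tends to $0$ in $L^2$ and the second is bounded in $L^2$. Hence $(\Id-\pi)\db\pi=0$. By Theorem \ref{UY}, $\pi$ defines a saturated subsheaf $\mathcal L\subset\wedge^kE$ of rank one. By \eqref{CW}, \eqref{approxCW}, \eqref{grad} and weak lower semicontinuity,
\[
\deg\mathcal L=\int_M\big(\tr(\pi\theta_K)-|\db\pi|_K^2\big)\ge a_k.
\]

Let $\cS$ be the kernel of the map $E\to\mathcal Hom(\mathcal L,\wedge^{k+1}E)$ given by the wedge product. Outside an analytic set of codimension at least $2$, $\mathcal L$ is a subbundle, and all its fibers are decomposable by continuity. There $\cS$ is a subbundle of rank $k$ with $\wedge^k\cS=\mathcal L$. It follows that $\det\cS\cong\det\mathcal L$ on $M$, so $\deg\cS\ge a_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Consider the points $(\rank\cS,\deg\cS)$, where $\cS$ runs over the coherent subsheaves of $E$. Saturation does not decrease the degree. So, if $\cS$ has rank $k$, then \eqref{CW} for the metric $H(t)$ gives
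\[
\deg\cS\le\int_M(\lambda_1+\dots+\lambda_k)(t)\longrightarrow a_k,
\]
with equality for $\cS=E$. Thus all these points lie on or below the concave polygon $k\mapsto a_k$. By Proposition \ref{gap}, every vertex of the polygon is one of the points. The polygon is therefore their least concave majorant. By \eqref{polygon}, so is the polygon $k\mapsto\mu_1+\dots+\mu_k$. Hence $b_k=\mu_k$ for all $k$.

Now \eqref{rates} and the boundedness of $\theta$ give the convergence in $L^q$. The statements on $\lambda_1$ and $\lambda_r$ follow from Lemma \ref{top} for $E$ and for $E^*$.
\end{proof}

\section{The Atiyah-Bott-Bando-Siu question}

Fix an Uhlenbeck limit \eqref{uhl}, its reflexive extension $\mathcal E_\infty$, and a filtration \eqref{HNS}. Let $Z$ be the union of $\Sigma$ and the sets where the $\cQ_i$ are not locally free, and put $U=M\setminus Z$. The set $Z$ is compact and has Hausdorff codimension at least $4$. So $U$ is connected, and Lemma \ref{hartogs} applies to $Z$. Over $U$ the $\cS_i$ are subbundles.

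\subsection{The splitting of the limit}
The Chern-Weil argument in the next lemma is that of \cite[Lemma 4.5]{DW}.

\begin{lem}\label{split}
There is a parallel orthogonal splitting $E_\infty|_U=V_1\oplus\dots\oplus V_m$ with the following properties.
\begin{enumerate}
\item $V_i$ has the rank of $\cQ_i$, and its mean curvature is $\mu_{r_i}\Id$.
\item Along a subsequence, the fibers of $u_j(\cS_i)$ converge to those of $V_1\oplus\dots\oplus V_i$ at almost every point of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The endomorphisms $\theta_j=u_j\theta(t_j)u_j^{-1}$ are uniformly bounded and converge on $U$ to $\theta_\infty=\theta_{H_\infty}$. By Theorem \ref{A}, the eigenvalues of $\theta_\infty$ are $\mu_1,\dots,\mu_r$. Let $\pi_{ij}$ be the orthogonal projection onto $u_j(\cS_i)$. By \eqref{CW}, \eqref{polygon} and Theorem \ref{A},
\[
\frac12\int_U|D_j\pi_{ij}|^2=\int_U\tr(\pi_{ij}\theta_j)-\deg\cS_i
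\le\sum_{k\le r_i}\int_M(\lambda_k(t_j)-\mu_k)\longrightarrow0.
\]
By Rellich's theorem, a subsequence of $\pi_{ij}$ converges almost everywhere to a parallel orthogonal projection $\pi_i$ of rank $r_i$, and
\[
\int_U\tr(\pi_i\theta_\infty)=\mu_1+\dots+\mu_{r_i}.
\]
The image of $\pi_i$ is parallel, so it is preserved by $\theta_\infty$. The last equality forces the eigenvalues of $\theta_\infty$ on it to be $\mu_1,\dots,\mu_{r_i}$. These images are nested, and we take for $V_i$ the image of $\pi_i-\pi_{i-1}$. The eigenvalues on $V_i$ are the $\mu_k$ with $r_{i-1}<k\le r_i$, all of which equal $\mu_{r_i}$.
\end{proof}

\subsection{Non-zero holomorphic maps}
Let $\cF$ be a coherent sheaf on $M$, and let $f$ be a homomorphism from $\cF|_U$ to a Hermitian holomorphic bundle on $U$. We call $f$ \emph{bounded} if, for every section $\sigma$ of $\cF$ over an open set $B\subset M$ and every $B'\Subset B$, the function $|f(\sigma)|$ is bounded on $B'\cap U$. We keep the notation $u_j$ and $H(t_j)$ on exterior powers.

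\begin{lem}\label{nonzero}
Let $\cF\subset\wedge^kE$ be a non-zero coherent subsheaf. There are constants $c_j>0$ such that a subsequence of $c_ju_j|_{\cF}$ converges, on each local section and locally smoothly on $U$, to a non-zero bounded homomorphism $f:\cF|_U\to\wedge^kE_\infty|_U$.
\end{lem}

\begin{proof}
Choose finitely many open sets $B'_\alpha\Subset B_\alpha$ such that the $B'_\alpha$ cover $M$ and $\cF|_{B_\alpha}$ is generated by finitely many sections $\sigma_{\alpha\beta}$. Define $c_j$ by
\[
c_j\max_{\alpha,\beta}\,\sup_{B'_\alpha}|\sigma_{\alpha\beta}|_{H(t_j)}=1.
\]
Let $\sigma$ be any local section of $\cF$. Each point of its domain lies in some $B'_\alpha$, and near that point $\sigma$ is a combination of the $\sigma_{\alpha\beta}$ with holomorphic coefficients independent of $j$. Hence $c_j|\sigma|_{H(t_j)}$ is locally bounded on the domain of $\sigma$, uniformly in $j$. In particular, this holds for $\sigma_{\alpha\beta}$ on the larger set $B_\alpha$.

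The sections $c_ju_j\sigma_{\alpha\beta}$ are holomorphic for $D_j$. By \eqref{uhl} and interior elliptic estimates, they converge along a subsequence in $C^\infty_{loc}(B_\alpha\cap U)$ to holomorphic sections. By linearity, $f(\sigma)=\lim c_ju_j\sigma$ exists for every $\sigma$, and $f$ is a bounded homomorphism.

We may assume that the maximum defining $c_j$ is attained by the same $\sigma=\sigma_{\alpha\beta}$ for all $j$. Choose $B'_\alpha\Subset B\Subset B_\alpha$. Since the mean curvature is bounded, the Bochner formula gives $\Delta|\sigma|^2_{H(t_j)}\ge-C|\sigma|^2_{H(t_j)}$. The mean value inequality (\cite[Theorem 9.20]{GT}) then yields
\[
1=\sup_{B'_\alpha}c_j^2|\sigma|^2_{H(t_j)}\le C'\int_Bc_j^2|\sigma|^2_{H(t_j)},
\]
with $C'$ independent of $j$. The integrands are uniformly bounded and converge almost everywhere to $|f(\sigma)|^2$. So $f(\sigma)\ne0$.
\end{proof}

To see that the maps we obtain are isomorphisms, we use the determinant argument by which Hermitian-Einstein bundles are shown to be semistable (\cite[Chapter V]{Kob}), with a cut-off near $Z$.

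\begin{lem}\label{iso}
Every non-zero bounded homomorphism $f:\cQ_i|_U\to V_i$ is an isomorphism. Moreover, $\det f$ is an isometry for some metric on $\det\cQ_i$ which is smooth on all of $M$.
\end{lem}

\begin{proof}
Extend $f$ to a homomorphism $\cQ_i\to\mathcal E_\infty$. Its image $\cI$ is torsion-free, of rank $s\ge1$. As $\cQ_i$ is stable of slope $\mu_{r_i}$, the number $c=\deg\cI-s\mu_{r_i}$ is nonnegative, and it vanishes only if $f$ is injective. Give $\det\cI$ a metric of constant mean curvature. The inclusion $\cI|_U\subset V_i$ induces a non-zero holomorphic section $\xi$ of $\Hom(\det\cI,\wedge^sV_i)$ over $U$. This bundle has mean curvature $-c\Id$, so $\Delta|\xi|^2=|D\xi|^2+c|\xi|^2$. Hence $w=\log(1+|\xi|^2)$ satisfies
\begin{equation}\label{w}
\Delta w\ge\frac{c|\xi|^2}{1+|\xi|^2}\ge0\quad\text{on }U.
\end{equation}

We claim that $w\in L^6(M)$. Near any point of $M$, choose sections $\sigma_1,\dots,\sigma_s$ of $\cQ_i$ whose images in $\cI$ are generically independent. The wedge product of these images is $\gamma e$, where $e$ is a local frame of $\det\cI$ and $\gamma\not\equiv0$ is holomorphic. The function $|\gamma||\xi(e)|=|f(\sigma_1)\wedge\dots\wedge f(\sigma_s)|$ is bounded near the point. Thus $w\le C+2\big|\log|\gamma|\big|$ there, which proves the claim.

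If $Z$ is empty, put $\chi=1$. Otherwise, given $\varepsilon>0$, cover $Z$ by finitely many balls centered on $Z$ whose radii satisfy $\sum\rho_l^{2n-3}<\varepsilon$. For each ball take a $\rho_l^{-1}$-Lipschitz function with values in $[0,1]$, equal to $0$ on the ball and to $1$ outside its double, and let $\chi$ be the minimum of these functions. Then $\chi$ has compact support in $U$, $\int_M|d\chi|^3\le C\varepsilon$, and $\chi\to1$ on $U$ as $\varepsilon\to0$.

The operator $2\Delta$ is the Riemannian Laplacian plus a vector field $X$, and $X$ is divergence-free by the Gauduchon condition. Multiplying \eqref{w} by $2\chi^2w$ and integrating by parts, we get
\[
\int_M\chi^2|dw|^2\le-2\int_M\chi w\langle d\chi,dw\rangle-\int_M\chi w^2X(\chi).
\]
By the inequalities of Cauchy and H\"older,
\[
\int_M\chi^2|dw|^2\le C\|w\|_{L^6}^2\big(\|d\chi\|_{L^3}^2+\|d\chi\|_{L^3}\big)\longrightarrow0.
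\]
So $|\xi|$ is a non-zero constant, and \eqref{w} gives $c=0$. Consequently $\cQ_i\cong\cI$ and $\xi=\det f$. Both assertions follow, the second after rescaling the metric on $\det\cI$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
We construct non-zero bounded homomorphisms $f_i:\cQ_i|_U\to V_i$ by induction on $i$. Suppose that $f_1,\dots,f_{i-1}$ have been found. Set
\[
k=r_{i-1},\qquad L=\det\cS_{i-1}\cong\bigotimes_{l<i}\det\cQ_l,\qquad
L_\infty=\det(V_1\oplus\dots\oplus V_{i-1}),
\]
both line bundles being trivial if $i=1$. By Lemma \ref{iso}, there is a holomorphic isometry
\begin{equation}\label{det}
L|_U\cong L_\infty
\end{equation}
for some metric on $L$ which is smooth on $M$.

The natural map $L\to\wedge^kE$ and the wedge product give a map $L\otimes\cS_i\to\wedge^{k+1}E$ which vanishes on $L\otimes\cS_{i-1}$. The induced map
\[
L\otimes\cQ_i\longrightarrow\wedge^{k+1}E
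\]
is injective over $U$, with image $\wedge^k\cS_{i-1}\wedge\cS_i$. Since $\cQ_i$ is torsion-free, it is injective as a map of sheaves on $M$. Lemma \ref{nonzero} now provides a non-zero bounded homomorphism
\[
f=\lim c_ju_j:(L\otimes\cQ_i)|_U\longrightarrow\wedge^{k+1}E_\infty|_U.
\]
By Lemma \ref{split}(2), $f$ takes its values in
\[
L_\infty\wedge(V_1\oplus\dots\oplus V_i)=L_\infty\otimes V_i
\]
almost everywhere, and hence everywhere on $U$. Cancelling the line bundles by means of \eqref{det}, we obtain $f_i$. It is bounded because \eqref{det} is an isometry. This completes the induction.

By Lemma \ref{iso}, $\bigoplus_if_i$ is an isomorphism from $Gr^{HNS}_\omega(E)^{**}|_U$ onto $\mathcal E_\infty|_U$. Both sheaves are reflexive, so this map and its inverse extend across $Z$. By uniqueness of extension, they remain inverse to each other on $M$. \qed

\end{document}
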